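\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title[A short proof of the unified theorem]{Fourier dimensions of multiplicative chaos:\\ a short proof of the unified theorem}
\author{Claude}
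\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Qiu and Tan proved a lower bound for the Fourier dimension of multiplicative chaos on $[0,1]^d$ which covers Gaussian chaos, random coverings, Poisson chaos and cascades. We give a short proof of their theorem, with the same hypotheses and the same exponent. All frequencies of a local piece of the density are controlled by one random variable, its fractional Sobolev norm $W^{r,1}$, and the hypotheses bound this variable directly through Minkowski's inequality. Khintchine's inequality then adds up the pieces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

This note gives a new proof of the main theorem of Lin, Qiu and Tan \cite[\S1.2.3]{LQT25}, their unified theorem on the Fourier decay of multiplicative chaos. No result of that paper is used. Beyond Kahane's construction of the measure, the reader needs only basic real analysis and the scalar Khintchine inequality.

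\subsection{Informal description of the proof}

A multiplicative chaos measure is the limit of random densities $D_k=P_0P_1\cdots P_k$. The increment $D_k-D_{k-1}$ is a sum of pieces carried by cubes of side about $b^{-k}$, and these pieces fall into a small number of conditionally independent families. Fourier decay has two sources: the cancellation between different pieces, and the regularity of each piece.

The second source is the delicate one. The hypotheses control only a moment of $P_j(x)-P_j(y)$ for fixed $x$ and $y$, whereas one needs a bound at all frequencies simultaneously. In \cite[\S8.2]{LQT25} this takes twelve steps. The frequencies are cut into annuli and each annulus into $d$ regions, the density is replaced by a step function whose mesh depends on the annulus, and the step function is treated by Abel summation. We replace this analysis by the classical inequality
\begin{equation}\label{eq-idea}
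|\xi|^r\,|\widehat f(\xi)|\le C\iint_{\R^d\times\R^d}\frac{|f(x)-f(y)|}{|x-y|^{d+r}}\dd x\dd y,\qquad 0<r<1.
\end{equation}
Its right side does not depend on $\xi$, and it is an integral of two-point increments. An $L^p(\PP)$-norm therefore passes under the integral sign, where the hypotheses apply as they stand. Neither the frequencies nor the density have to be discretized. Martingale type inequalities and the reduction to integer frequencies are not needed either.

We know of no proof of the theorem in its full generality other than the original one. The closest works on particular models are the following.
\begin{itemize}
\item Shmerkin and Suomala \cite{SS18} treated spatially independent martingales, and Chen, Li and Suomala \cite{CLS24} treated cascades, by concentration inequalities. Chen, Han, Qiu and Wang \cite{CHQW24} introduced $\ell^q$-valued martingales for cascades, and their method was developed in \cite{LQT24,LQT25}.
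\item Chen, Lin and Qiu \cite{CLQ25} treated a Gaussian chaos with smooth factors on the torus, using smooth partitions of unity and integration by parts.
\item Orsoni and Verreault \cite{OV26} gave a much shorter argument for Gaussian chaos with smooth log-correlated covariance. For each annulus of frequencies they split the measure in two. The fine part is estimated by an inequality for independent sums and moment bounds for the chaos. The coarse part is estimated by repeated integration by parts, after a mollification if there is a boundary.
\item Guo \cite[\S2]{Guo26} treated complex Gaussian chaos on the circle by summing the increments of a smooth model in a weighted $\ell^q$-norm. He uses symmetrization, Khintchine's inequality and moments of derivatives.
\end{itemize}
The last three arguments differentiate the density. This is not possible in the unified theorem, where $P_j$ may be the normalized indicator function of a random set.

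\begin{remark*}
From \cite{CHQW24,LQT25} we keep the splitting of increments into independent families, the idea of pairing a small exponent $p$ in probability with a large exponent $q$ in frequency, and the telescoping bound \eqref{eq-increment}. Symmetrization followed by Khintchine's inequality is the textbook proof that $L^q$ has type $2$, and it appears in this context in \cite[Lemma~2.11]{Guo26}. Uniform bounds for randomly signed Fourier sums go back to Salem and Zygmund \cite{SZ54}. Inequality \eqref{eq-idea} is an averaged form of the translation proof of the Riemann--Lebesgue lemma. Our contribution is the observation that \eqref{eq-idea} does the work of the whole local analysis, with no regularity of the sample paths.
\end{remark*}

\subsection{The unified theorem}

\subsubsection{Framework}
Fix integers $d\ge1$ and $b\ge2$. Let $P_0,P_1,\dots$ be independent, jointly measurable processes indexed by $[0,1]^d$, with $P_j(x)\ge0$ and $\E[P_j(x)]=1$ for every $x$. Put
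\[
D_k=\prod_{j=0}^kP_j\ \text{ on }[0,1)^d,\qquad D_k=0\ \text{ elsewhere in }\R^d.
\]
Almost surely, the measures $D_k(x)\dd x$ converge weakly to a finite measure $\mu_\infty$ on $[0,1]^d$ (Kahane \cite{Kah87}). This limit is the multiplicative chaos measure.

We write $\widehat\nu(\xi)=\int e^{-2\pi i\xi\cdot x}\,\nu(\mathrm dx)$ for $\xi\in\R^d$, and likewise for integrable functions. The Fourier dimension of a non-zero finite measure $\nu$ is
\[
\dim_F(\nu)=\sup\big\{\tau\in[0,d):|\widehat\nu(\xi)|^2=O(|\xi|^{-\tau})\text{ as }|\xi|\to\infty\big\}.
\]

\subsubsection{Assumptions}
Let $\DD_k$ be the partition of $[0,1)^d$ into $b^{dk}$ half-open cubes of side $b^{-k}$. The notation $\|X\|_p$ always means $(\E|X|^p)^{1/p}$. Fix $p_0\in(1,2]$ and $\alpha_0\in(0,1]$.

\begin{assumption}[Independence]\label{ass-ind}
There are an integer $k_0\ge0$ and partitions $\DD_m=\bigsqcup_{i=1}^{N_m}\DD_{m,i}$, with $N_m=o(b^{m\delta})$ for every $\delta>0$, which have the following property. For each $k>k_0$ and each $i\le N_{k-1}$, the restrictions $P_k|_I$, $I\in\DD_{k-1,i}$, are jointly independent.
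\end{assumption}

\begin{assumption}[Moments]\label{ass-mom}
The numbers $\sup_{x\in[0,1)^d}\E[P_j(x)^{p_0}]$, $j\ge0$, are finite, and their upper limit is less than $b^{d(p_0-1)}$.
\end{assumption}

\begin{assumption}[Regularity in the mean]\label{ass-reg}
There is a constant $H$ such that
\[
\|P_j(x)-P_j(y)\|_{p_0}\le H\,(b^j|x-y|)^{\alpha_0}
\]
whenever $j\ge0$ and $x,y$ belong to the same cube of $\DD_j$.
\end{assumption}

These are the three assumptions of \cite{LQT25}, except that we omit the requirement $P_k\not\equiv1$, which is not needed.

\subsubsection{Statement}
For $1<p\le p_0$, let
\[
\Theta(p)=d(p-1)\log b-\log\Big(\limsup_{j\to\infty}\sup_{x\in[0,1)^d}\E[P_j(x)^p]\Big).
\]

\begin{mainthm}[Lin--Qiu--Tan]\label{thm-main}
Suppose that Assumptions~\ref{ass-ind}, \ref{ass-mom} and \ref{ass-reg} hold. Then the event $\{\mu_\infty\ne0\}$ has positive probability, and almost surely on this event
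\[
\dim_F(\mu_\infty)\ge\mathcal L_F:=\min\Big\{2\alpha_0,\ \sup_{1<p\le p_0}\frac{2\Theta(p)}{p\log b}\Big\}>0.
\]
More precisely, if $1<p\le p_0$ and $0<s<\min\{\alpha_0,\Theta(p)/(p\log b)\}$, then
\begin{equation}\label{eq-main}
\E\Big[\sup_{\xi\in\R^d}(1+|\xi|)^{sp}\,|\widehat{\mu_\infty}(\xi)|^p\Big]<\infty.
\end{equation}
\end{mainthm}

\subsection{Gaussian multiplicative chaos}
The applications in \cite{LQT25} use Theorem~\ref{thm-main} only through its statement. We recall one of them, to show that rough Gaussian kernels are reached without passing through a smooth model.

Let $\Phi$ be a real continuous positive definite function on $\R^d$, supported in the closed unit ball, with $\Phi(0)=1$. Let $R$ be a continuous covariance kernel on $[0,1]^d$. Suppose that
\begin{equation}\label{eq-kernel}
1-\Phi(x)\le C|x|^{2\alpha_0},\qquad R(x,x)+R(y,y)-2R(x,y)\le C|x-y|^{2\alpha_0}.
\end{equation}

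\begin{corollary}[cf.\ {\cite[\S3]{LQT25}}]\label{cor-gmc}
For $0<\gamma<\sqrt{2d}$, the Gaussian multiplicative chaos on $[0,1]^d$ with parameter $\gamma$ and kernel $R(x,y)+\int_1^\infty\Phi(u(x-y))\,\frac{\mathrm du}{u}$ almost surely has Fourier dimension at least $\min\{2\alpha_0,\Delta\}$, where
\[
\Delta=\begin{cases}d-\gamma^2&\text{if }\gamma^2\le d/2,\\ (\sqrt{2d}-\gamma)^2&\text{if }\gamma^2>d/2.\end{cases}
\]
\end{corollary}

\begin{remark*}
Take $d=1$, $\Phi(x)=(1-|x|)_+$, $R(x,y)=\Phi(x-y)$ and $\alpha_0=1/2$. The kernel is then $\log(1/|x-y|)$, and the lower bound is $\Delta$. This is the value predicted by Garban and Vargas \cite{GV23} and first established in \cite{LQT24}.
\end{remark*}

\subsection{Organization of the paper}
In \S\ref{sec-outline} we state the three lemmas on which Theorem~\ref{thm-main} rests. Corollary~\ref{cor-gmc} is derived in \S\ref{sec-gmc}, which is not used afterwards. The lemmas and the theorem are proved in \S\ref{sec-proof}.

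\section{Outline of the proof of Theorem~\ref{thm-main}}\label{sec-outline}

\subsection{Khintchine's inequality}
By \emph{random signs} we mean independent variables, uniform on $\{-1,1\}$ and independent of all the processes under consideration. For $2\le q<\infty$, random signs $\eps_i$ and complex numbers $a_i$, one has
\begin{equation}\label{eq-khintchine}
\E\Big|\sum_{i=1}^n\eps_ia_i\Big|^q\le C_q\Big(\sum_{i=1}^n|a_i|^2\Big)^{q/2}.
\end{equation}
This is \cite[Lemma~4.1]{LT91}, applied to the real and imaginary parts.

\subsection{Two norms and three lemmas}
Fix $p$ and $s$ as in Theorem~\ref{thm-main}, write $\theta=\Theta(p)/(p\log b)$, and choose $r$ with
\[
0<s<r<\min\{\alpha_0,\theta\}.
\]
In particular $r<1$. Here and in \S\ref{sec-proof}, the constants implied by $\lesssim$ depend only on $d,b,p,s,r,\alpha_0$ and $H$. For $f\in L^1(\R^d)$, define
\[
F_s(f)=\sup_{\xi\in\R^d}(1+|\xi|)^s|\widehat f(\xi)|,\qquad
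W_r(f)=\int_{\R^d}|f|+\iint_{\R^d\times\R^d}\frac{|f(x)-f(y)|}{|x-y|^{d+r}}\dd x\dd y.
\]
Both take values in $[0,\infty]$ and satisfy the triangle inequality. The first also makes sense for measures, and our goal \eqref{eq-main} reads $\|F_s(\mu_\infty)\|_p<\infty$. The second is the usual Gagliardo norm of the space $W^{r,1}(\R^d)$.

The first lemma concerns deterministic functions. It contains all the Fourier analysis in the proof.

\begin{lemma}[Fourier decay of signed sums]\label{lem-signs}
Let $f_1,\dots,f_n\in L^1(\R^d)$ vanish outside $[0,1]^d$, and let $\eps_1,\dots,\eps_n$ be random signs. Then
\[
\E\Big[F_s\Big(\sum_{i=1}^n\eps_if_i\Big)^p\Big]\lesssim\sum_{i=1}^nW_r(f_i)^p.
\]
\end{lemma}

The second lemma bounds the right side for the pieces of $D_k$. Set
\[
\sigma_j=\sup_{x\in[0,1)^d}\|P_j(x)\|_p,\qquad A_k=\sigma_0\sigma_1\cdots\sigma_k.
\]
We have $1\le\sigma_j<\infty$, by $\E[P_j(x)]=1$ and Assumption~\ref{ass-mom}.

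\begin{lemma}[Local estimate]\label{lem-local}
For every $k\ge0$ and every $J\in\DD_k$,
\[
\|W_r(\one_JD_k)\|_p\lesssim A_k\,b^{-k(d-r)}.
\]
\end{lemma}

The third lemma supplies the signs.

\begin{lemma}[Symmetrization]\label{lem-sym}
Let $k>k_0$, let $\CC$ be one of the families $\DD_{k-1,i}$, and let $(\eps_I)_{I\in\CC}$ be random signs. Then
\[
\Big\|F_s\Big(\sum_{I\in\CC}\one_I(D_k-D_{k-1})\Big)\Big\|_p\le2\,\Big\|F_s\Big(\sum_{I\in\CC}\eps_I\one_ID_k\Big)\Big\|_p.
\]
\end{lemma}

Together, the lemmas give $\|F_s(D_k-D_{k-1})\|_p\le b^{-k(\theta-r)+o(k)}$, and the theorem follows by summing over $k$.

\section{Fourier decay of Gaussian multiplicative chaos}\label{sec-gmc}

\begin{proof}[Proof of Corollary~\ref{cor-gmc}]
Take $b=2$. Let $\psi_j$, $j\ge0$, be independent centered Gaussian processes with covariances $\int_{2^j}^{2^{j+1}}\Phi(u(x-y))\,\frac{\mathrm du}{u}$, with $R$ added when $j=0$. Their variances are uniformly bounded, and equal to $\log2$ for $j\ge1$. By \eqref{eq-kernel},
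\[
\|\psi_j(x)-\psi_j(y)\|_2\le C(2^j|x-y|)^{\alpha_0},
\]
so we may choose continuous versions. The chaos in question is the measure $\mu_\infty$ built from $P_j=\exp(\gamma\psi_j-\frac{\gamma^2}2\E[\psi_j^2])$.

Sort the cubes of $\DD_{k-1}$ into $2^d$ families according to the parities of their integer coordinates. Distinct cubes of one family are more than $2^{-k}$ apart, so the restrictions of $\psi_k$ to them are uncorrelated, hence jointly independent. This is Assumption~\ref{ass-ind}.

The Gaussian variable $Z=\log P_j(x)-\log P_j(y)$ has mean and standard deviation $O(\|\psi_j(x)-\psi_j(y)\|_2)$. Also $|P_j(x)-P_j(y)|\le|Z|\,(P_j(x)+P_j(y))$. The Cauchy--Schwarz inequality now gives Assumption~\ref{ass-reg} with exponent $2$, hence with any $p_0\le2$.

Finally, $\E[P_j(x)^p]=2^{\gamma^2p(p-1)/2}$ for $j\ge1$, so that
\[
\frac{2\Theta(p)}{p\log2}=(p-1)\Big(\frac{2d}p-\gamma^2\Big).
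\]
At $p_0=\min\{2,\sqrt{2d}/\gamma\}$ this equals $\Delta>0$, which gives Assumption~\ref{ass-mom}. Theorem~\ref{thm-main} yields the stated bound on $\{\mu_\infty\ne0\}$. Since the $P_j$ are positive and continuous, this is a tail event. Its probability is positive, hence equal to one.
\end{proof}

\section{Proof of the unified theorem}\label{sec-proof}

\subsection{Proof of Lemma~\ref{lem-signs}}
Fix $q\ge2$ with $q(r-s)>d$. In the first two steps, $f$ is any integrable function vanishing outside $[0,1]^d$.

\step{Step 1. Average over translations.}
The Fourier transform of $f(\cdot+h)-f$ is $(e^{2\pi i\xi\cdot h}-1)\widehat f(\xi)$. Hence
\[
|e^{2\pi i\xi\cdot h}-1|\,|\widehat f(\xi)|\le\int_{\R^d}|f(x+h)-f(x)|\dd x.
\]
Integrate against $|h|^{-d-r}\dd h$. By rotation and scaling, $\int|e^{2\pi i\xi\cdot h}-1|\,|h|^{-d-r}\dd h=c|\xi|^r$, and $0<c<\infty$ because $0<r<1$. This proves \eqref{eq-idea}. Since also $|\widehat f|\le\int|f|$, we obtain
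\begin{equation}\label{eq-decay}
|\widehat f(\xi)|\lesssim(1+|\xi|)^{-r}\,W_r(f)\qquad\text{for all }\xi\in\R^d.
\end{equation}

\step{Step 2. Replace the supremum by an integral.}
We use a standard cutoff (compare \cite[Chapter~17, Lemma~1]{Kah85}). Fix $\varphi\in C_c^\infty(\R^d)$ equal to $1$ on $[0,1]^d$, so that $\widehat f=\widehat f*\widehat\varphi$. Since $1+|\xi|\le(1+|\eta|)(1+|\xi-\eta|)$,
\[
(1+|\xi|)^s|\widehat f(\xi)|\le\int_{\R^d}(1+|\eta|)^s|\widehat f(\eta)|\cdot(1+|\xi-\eta|)^s|\widehat\varphi(\xi-\eta)|\dd\eta.
\]
As $\widehat\varphi$ is a Schwartz function, H\"older's inequality gives
\begin{equation}\label{eq-sup}
F_s(f)^q\lesssim\int_{\R^d}(1+|\eta|)^{sq}|\widehat f(\eta)|^q\dd\eta.
\end{equation}

\step{Step 3. Average over the signs.}
Let $f=\sum_i\eps_if_i$. Using \eqref{eq-sup}, \eqref{eq-khintchine} and \eqref{eq-decay} in this order, we get
\begin{align*}
\E[F_s(f)^q]&\lesssim\int_{\R^d}(1+|\eta|)^{sq}\Big(\sum_i|\widehat{f_i}(\eta)|^2\Big)^{q/2}\dd\eta\\
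&\lesssim\Big(\sum_iW_r(f_i)^2\Big)^{q/2}\int_{\R^d}(1+|\eta|)^{-q(r-s)}\dd\eta.
\end{align*}
The last integral is finite by the choice of $q$. Since $p\le2\le q$, we conclude that
\[
\|F_s(f)\|_p\le\|F_s(f)\|_q\lesssim\Big(\sum_iW_r(f_i)^2\Big)^{1/2}\le\Big(\sum_iW_r(f_i)^p\Big)^{1/p},
\]
as required. \qed

\subsection{Proof of Lemma~\ref{lem-local}}
Let $x,y\in J$, and write
\[
D_k(x)-D_k(y)=\sum_{j=0}^k\Big(\prod_{i<j}P_i(y)\Big)\big(P_j(x)-P_j(y)\big)\Big(\prod_{j<i\le k}P_i(x)\Big).
\]
The factors in each term are independent. Moreover $x$ and $y$ share a cube of $\DD_j$ for every $j\le k$, so Assumption~\ref{ass-reg} applies. As $p\le p_0$ and $\sigma_j\ge1$, the $j$-th term has $L^p(\PP)$-norm at most $HA_k(b^j|x-y|)^{\alpha_0}$. Summing the geometric series, and using independence once more for $D_k(x)$ itself, we find
\begin{equation}\label{eq-increment}
\|D_k(x)-D_k(y)\|_p\lesssim A_k\,(b^k|x-y|)^{\alpha_0},\qquad\|D_k(x)\|_p\le A_k.
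\end{equation}
Minkowski's integral inequality now gives
\[
\|W_r(\one_JD_k)\|_p\lesssim A_k\bigg(b^{-kd}+\int_J\int_J\frac{(b^k|x-y|)^{\alpha_0}}{|x-y|^{d+r}}\dd y\dd x+2\int_J\int_{\R^d\setminus J}\frac{\mathrm dy\dd x}{|x-y|^{d+r}}\bigg).
\]
By scaling, each double integral is $b^{-k(d-r)}$ times its value for $k=0$ and $J=[0,1)^d$. The first of these values is finite because $r<\alpha_0$. In the second, the inner integral is $\lesssim\operatorname{dist}(x,\partial J)^{-r}$, which is integrable over $J$ because $r<1$. Since $b^{-kd}\le b^{-k(d-r)}$, the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem-sym}}
This is the usual argument with an independent copy (compare \cite[Lemma~6.3]{LT91}). Let $P_k'$ be a copy of $P_k$, independent of everything else. Put $D_k'=D_{k-1}P_k'$ and
\[
G=\sum_{I\in\CC}\one_I(D_k-D_k'),\qquad G_\eps=\sum_{I\in\CC}\eps_I\one_I(D_k-D_k').
\]
Since $\E[P_k'(x)]=1$, Fubini's theorem shows that averaging $\widehat G(\xi)$ over $P_k'$ produces the Fourier transform of $\sum_{I\in\CC}\one_I(D_k-D_{k-1})$ at $\xi$. By Jensen's inequality, the left side in the lemma is therefore at most $\|F_s(G)\|_p$.

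By Assumption~\ref{ass-ind}, the processes $D_{k-1}$, $P_k|_I$ and $P_k'|_I$, where $I$ runs over $\CC$, are jointly independent. Exchanging $P_k|_I$ with $P_k'|_I$ on any fixed set of cubes preserves their joint law, and it changes the signs of the corresponding terms of $G$. Thus $G_\eps$ has the law of $G$. Since $D_k'$ has the law of $D_k$, the triangle inequality gives
\[
\|F_s(G)\|_p=\|F_s(G_\eps)\|_p\le2\,\Big\|F_s\Big(\sum_{I\in\CC}\eps_I\one_ID_k\Big)\Big\|_p,
\]
which proves the lemma. \qed

\begin{remark*}
Equality of finite-dimensional distributions is all that is needed here. Indeed, the supremum defining $F_s$ may be restricted to rational $\xi$, and by \eqref{eq-increment} each Fourier integral above is an $L^p(\PP)$-limit of Riemann sums.
\end{remark*}

\subsection{Proof of Theorem~\ref{thm-main}}
Let $k>k_0$. Each $I\in\DD_{k-1}$ is the union of $b^d$ cubes of $\DD_k$, so Lemma~\ref{lem-local} gives $\|W_r(\one_ID_k)\|_p\lesssim A_kb^{-k(d-r)}$. Split $D_k-D_{k-1}$ according to the $N_{k-1}$ families, each of which has at most $b^{kd}$ cubes. Apply Lemma~\ref{lem-sym} to each family, and then Lemma~\ref{lem-signs} conditionally on $D_k$. This gives
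\begin{align*}
\|F_s(D_k-D_{k-1})\|_p&\lesssim\sum_{i=1}^{N_{k-1}}\Big(\sum_{I\in\DD_{k-1,i}}\E\big[W_r(\one_ID_k)^p\big]\Big)^{1/p}\\
&\lesssim N_{k-1}\,b^{kd/p}\,A_k\,b^{-k(d-r)}.
\end{align*}
The definition of $\Theta(p)$ says exactly that $\limsup_j\sigma_j=b^{d-d/p-\theta}$. Hence $\limsup_kA_k^{1/k}\le b^{d-d/p-\theta}$. Also $N_{k-1}^{1/k}\to1$. Therefore
\[
\limsup_{k\to\infty}\|F_s(D_k-D_{k-1})\|_p^{1/k}\le b^{\,r-\theta}<1.
\]
For the initial term, \eqref{eq-decay} gives $F_s(D_{k_0})\lesssim\sum_{J\in\DD_{k_0}}W_r(\one_JD_{k_0})$, which is in $L^p(\PP)$ by Lemma~\ref{lem-local}. Consequently
\[
M:=F_s(D_{k_0})+\sum_{k>k_0}F_s(D_k-D_{k-1})\in L^p(\PP).
\]

By the triangle inequality, $(1+|\xi|)^s|\widehat{D_k}(\xi)|\le M$ for all $\xi\in\R^d$ and all $k\ge k_0$. On the almost sure event of weak convergence, $\widehat{D_k}(\xi)\to\widehat{\mu_\infty}(\xi)$ for every $\xi$. Thus $F_s(\mu_\infty)\le M$, which proves \eqref{eq-main}.

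It remains to read off the other assertions. Assumption~\ref{ass-mom} gives $\Theta(p_0)>0$, so $\mathcal L_F>0$. Since $\sigma_j\ge1$, we have $2\Theta(p)/(p\log b)\le2d(1-1/p)\le d$, so $\mathcal L_F\le d$. Every $s\in(0,\mathcal L_F/2)$ is allowed in \eqref{eq-main} for some $p\in(1,p_0]$, and then $|\widehat{\mu_\infty}(\xi)|^2=O(|\xi|^{-2s})$ almost surely. Letting $s$ increase to $\mathcal L_F/2$ along a sequence gives $\dim_F(\mu_\infty)\ge\mathcal L_F$ almost surely on $\{\mu_\infty\ne0\}$. Finally, the total masses $\widehat{D_k}(0)$, $k\ge k_0$, have mean one and are dominated by $M$. Hence $\E[\mu_\infty([0,1]^d)]=1$, and so $\PP(\mu_\infty\ne0)>0$. \qed

\end{document}
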